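\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbf A}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\Lim}{lim}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}
\title{Additivity of derived limits for arbitrary sums of towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bannister proved that adding $\beth_\omega(\kappa)$ Cohen reals makes all derived limits additive on sums of $\kappa$ towers of abelian groups. We show that $\max(\kappa,\aleph_\omega)$ Cohen reals suffice. In degrees at most $n$, $\max(\kappa,\aleph_{n+1})$ suffice, and $\aleph_{n+1}$ is optimal. After adding strongly compact many Cohen reals, additivity holds for all $\kappa$ at once, so strong homology is additive and has compact supports on the class of all locally compact metric spaces. This last conclusion requires large cardinals: it implies that $0^\sharp$ exists.
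\end{abstract}
\maketitle

\section{Introduction}

Let $\kappa$ be an infinite cardinal. An \emph{$\Omega_\kappa$ system} is a family of towers $G_\alpha=(G_{\alpha,0}\leftarrow G_{\alpha,1}\leftarrow\cdots)$ of abelian groups, for $\alpha<\kappa$. Its sum is the inverse system $G$ with terms $G_f=\bigoplus_{\alpha<\kappa}G_{\alpha,f(\alpha)}$, indexed by $f\in\omega^\kappa$ under the pointwise order. We say that \emph{additivity holds at $\kappa$ in degree $n$} if the canonical map
\begin{equation}\label{can}
\bigoplus_{\alpha<\kappa}\Lim^nG_\alpha\longrightarrow\Lim^nG
\end{equation}
is an isomorphism for every $\Omega_\kappa$ system. The basic example is the sum $\A_\kappa$ of $\kappa$ copies of the tower of projections $\Z\leftarrow\Z^2\leftarrow\cdots$. For $n\ge1$, additivity implies $\Lim^n\A_\kappa=0$.

The subject comes from the work of Marde\v si\'c and Prasolov on strong homology \cite{MP}. By \cite[Theorem 1.3]{Ban}, which extends \cite{BBM}, the following are equivalent:
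\begin{itemize}
\item \eqref{can} is an isomorphism in all degrees for all $\Omega_\kappa$ systems of finitely generated groups;
\item strong homology is additive for sums of $\kappa$ locally compact metric spaces of weight at most $\kappa$;
\item strong homology has compact supports on such spaces.
\end{itemize}

\subsection*{Previous results}
Kamo \cite{Ka} showed that adding $\aleph_2$ Cohen reals forces $\Lim^1\A_\omega=0$. Bergfalk \cite{Be} showed that this implies $\Lim^1\A_\kappa=0$ for all $\kappa$. Bergfalk and Casarosa \cite{BC} showed that the analogous implication can fail in every higher degree.

Bergfalk and Lambie-Hanson \cite{BL} obtained a model of ``$\Lim^n\A_\omega=0$ for all $n\geq1$'' from a weakly compact cardinal. Bergfalk, Hru\v s\'ak and Lambie-Hanson \cite{BHL} obtained one by adding $\beth_\omega$ Cohen reals. The strongest earlier additivity theorem known to us is Bannister's \cite[Theorem 1.2]{Ban}: \emph{if $\chi\ge\beth_\omega(\kappa)$, then $\Add(\omega,\chi)$ forces additivity at $\kappa$ in all degrees.} Even in a fixed degree, its proof needs a number of Cohen reals that is an iterated exponential of $\kappa$. It therefore does not reach $\kappa=2^{\aleph_0}$.

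In the other direction, $\mathfrak d=\aleph_1$ implies $\Lim^1\A_\omega\ne0$, by Dow, Simon and Vaughan \cite{DSV}. Casarosa and Lambie-Hanson \cite[Theorem A]{CL} showed that if $\mathfrak d=\aleph_n$, then additivity fails at $\omega$ in degree $n$. For recent work on related systems indexed by $[\kappa]^{\aleph_n}$, see \cite{six}.

\subsection*{New results}

\begin{mainthm}\label{A}
Let $1\le n<\omega$ and $\chi\ge\aleph_{n+1}$. Then $\Add(\omega,\chi)$ forces additivity at every infinite $\kappa\le\chi$ in all degrees $\le n$. In particular, if $\chi\ge\max(\kappa,\aleph_\omega)$, it forces additivity at $\kappa$ in all degrees.
\end{mainthm}

\begin{mainthm}\label{B}
If $\theta$ is strongly compact and $\chi\ge\theta$, then $\Add(\omega,\chi)$ forces additivity at every infinite cardinal in all degrees.
\end{mainthm}

\begin{mainthm}\label{C}
Let $\mu$ be an uncountable strong limit cardinal of cofinality $\omega$. If $2^\mu=\mu^+$, $\square_\mu$ holds and $\mathfrak d>\aleph_1$, then $\Lim^3\A_\mu\ne0$.
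\end{mainthm}

Theorems \ref{A} and \ref{B} assume nothing about cardinal arithmetic or about the size of the groups.

\begin{cor}\label{cor}
\leavevmode
\begin{enumerate}
\item Relative to ZFC, it is consistent that $2^{\aleph_0}=\aleph_{\omega+1}$ and additivity holds at $2^{\aleph_0}$ in all degrees. In particular, $\Lim^n\A_{2^{\aleph_0}}=0$ for all $n\ge1$ is consistent.
\item For $n\geq1$, the least value of $2^{\aleph_0}$ compatible with additivity at $\omega$ in all degrees $\le n$ is $\aleph_{n+1}$.
\item Relative to a strongly compact cardinal, it is consistent that strong homology is additive and has compact supports on all locally compact metric spaces.
\item If $\Lim^1\A_\omega=0$ and $\Lim^3\A_{\beth_\omega}=0$, then $0^\sharp$ exists. In particular, additivity of strong homology on all locally compact metric spaces implies that $0^\sharp$ exists.
\end{enumerate}
\end{cor}

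\begin{proof}
For (1) and the upper bound in (2), apply Theorem \ref{A} over a model of GCH, with $\chi=\aleph_{\omega+1}$ and $\chi=\aleph_{n+1}$ respectively. If $2^{\aleph_0}\le\aleph_n$, then $\mathfrak d=\aleph_k$ for some $1\le k\le n$, so \cite{CL} gives the lower bound in (2). Item (3) follows from Theorem \ref{B} and the equivalence quoted above.

For (4), suppose $0^\sharp$ does not exist. By Jensen's covering theorem, $2^\mu=\mu^+$ and $\square_\mu$ hold at every singular strong limit $\mu$ (see \cite{De}). Apply \cite{DSV} if $\mathfrak d=\aleph_1$, and Theorem \ref{C} otherwise.
\end{proof}

Item (1) answers \cite[Question 7.3]{Ban}. Theorem \ref{B} answers \cite[Question 7.1]{Ban} and \cite[Questions 4.1 and 4.3]{Ban2} from a large cardinal, and (4) shows that some large cardinal is needed. Theorem \ref{C} also shows that Theorem \ref{A} needs a bound on $\kappa$: after adding $\chi\ge\aleph_2$ Cohen reals to $L$, additivity fails at $\chi^{+\omega}$. We do not decide the cardinals strictly between $\chi$ and $\chi^{+\omega}$ in that model, nor the exact consistency strength in (3).

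\section{Algebraic preliminaries}

Let $\Omega$ be a set and $M=(M_z)_{z\in\Omega}$ a family of abelian groups. Call $M$ \emph{divisible} if every $M_z$ is. For $Z\subseteq\Omega$, let $M(Z)=\bigoplus_{z\in Z}M_z$, viewed as a group of finitely supported functions on $Z$. Let $M|Z$ be the family obtained by replacing $M_z$ with $0$ for $z\notin Z$.

Let $\X=(Y_i)_{i\in X}$ be a nonempty indexed family of subsets of $\Omega$, with repetitions allowed. For a tuple $\sigma=(i_0,\dots,i_n)$, put $Y_\sigma=\bigcap_kY_{i_k}$, and let $\sigma^k$ be $\sigma$ with $i_k$ deleted. The \v Cech complex is
\[
C^n(\X;M)=\prod_{\sigma\in X^{n+1}}M(Y_\sigma),\qquad
(d\Phi)(\sigma)(z)=\sum_k(-1)^k\Phi(\sigma^k)(z)\quad(z\in Y_\sigma).
\]
Its cohomology is $H^n(\X;M)$. For $A\subseteq X$, let $\Phi\res A$ be the restriction of $\Phi$ to tuples from $A$. For $Z\subseteq\Omega$, let $\Phi|Z$ be obtained by setting all values to zero outside $Z$. Both operations commute with $d$. Every cochain on $A$ extends by zero to a cochain on $X$.

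Suppose $\Phi$ is an $n$-cocycle, $n\ge1$, and $z\in Y_i\cap Y_\sigma$. The equation $(d\Phi)(i,\sigma)(z)=0$ is the \emph{cone formula}
\begin{equation}\label{cone}
\Phi(\sigma)(z)=\sum_k(-1)^k\Phi(i,\sigma^k)(z).
\end{equation}

\begin{lem}\label{conelem}
If $Z\subseteq Y_i$ for some $i\in X$, then
\[0\to M(Z)\to C^0(\X;M|Z)\to C^1(\X;M|Z)\to\cdots\]
is exact.
\end{lem}
\begin{proof}
A $0$-cocycle $\Phi$ comes from exactly one element of $M(Z)$, namely $\Phi(i)$. In positive degrees, $\tau\mapsto\Phi(i,\tau)$ is a primitive of $\Phi$ by \eqref{cone}.
\end{proof}

Given a second family $\Y=(Y'_j)_{j\in X'}$, form the double complex
\[
E^{p,q}(\X,\Y)=\prod_{\sigma\in X^{p+1},\ \tau\in (X')^{q+1}}M(Y_\sigma\cap Y'_\tau).
\]
For fixed $p$, this is $\prod_\sigma C^\bullet(\Y;M|Y_\sigma)$, augmented by $C^p(\X;M)$. The symmetric statement holds for fixed $q$. The two augmentations give chain maps $\iota_1$ from $C^\bullet(\X;M)$ and $\iota_2$ from $C^\bullet(\Y;M)$ to the total complex $\Tot(\X,\Y)$.

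The next lemma is a form of the propagation argument of \cite[Section 4]{BHL} and \cite[Lemma 4.4]{Ban}.

\begin{lem}\label{compare}
Let $n\ge1$, let $\varnothing\ne A\subseteq X$, and let $\Y=(Y_i)_{i\in A}$. Suppose that for every nonempty tuple $\sigma$ from $X$, the sequence
\[0\to M(Y_\sigma)\to C^0(\Y;M|Y_\sigma)\to\dots\to C^{n}(\Y;M|Y_\sigma)\]
is exact at every term before the last. Then restriction $H^n(\X;M)\to H^n(\Y;M)$ is injective.
\end{lem}
\begin{proof}
Take cohomology of $E(\X,\Y)$ first in the $q$ direction. By hypothesis, row $0$ of the result is $C^\bullet(\X;M)$ and rows $1,\dots,n-1$ vanish. So from the second page on, no nonzero differential of the spectral sequence enters position $(n,0)$. Hence $\iota_1$ is injective on $H^n$.

By Lemma \ref{conelem}, $\iota_2$ is a quasi-isomorphism, and so are both maps $\iota_1',\iota_2'$ into $\Tot(\Y,\Y)$. The restriction $r\colon\Tot(\X,\Y)\to\Tot(\Y,\Y)$ satisfies $r\iota_2=\iota_2'$, so it too is a quasi-isomorphism. Thus $r\iota_1$ is injective on $H^n$. The lemma follows because $r\iota_1\Phi=\iota_1'(\Phi\res A)$.
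\end{proof}

Now let $\Omega=\kappa\times\omega$. Its \emph{columns} are the sets $\{\alpha\}\times\omega$. For $f\in\omega^\kappa$, put
\[I(f)=\{(\alpha,m):m\le f(\alpha)\}.\]
For an indexed family $X$ of functions, $C^\bullet(X;M)$ denotes the complex of the corresponding sets $I(f)$. We write $I_\sigma$ for their intersections. Each $I_\sigma$ is again of the form $I(f)$, so it is finite in every column.

The groups $H^n(\omega^\kappa;M)$ are the derived limits of the system $f\mapsto M(I(f))$. We recall the standard reason. For any inverse system $G$ on $\omega^\kappa$, the cohomology of $\prod_\sigma G_{\bigwedge\sigma}$ is a $\delta$-functor of $G$ that equals $\Lim G$ in degree $0$. Moreover, $G$ embeds in the product over $f$ of the systems that equal $G_f$ at indices $\ge f$ and $0$ elsewhere. These have no higher cohomology, by the cone formula. So the $\delta$-functor is universal. In particular, $\Lim^n\A_\kappa=H^n(\omega^\kappa;\Z)$.

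The following reduction is due to Bannister \cite[Section 3]{Ban}.

\begin{lem}\label{reduce}
Additivity always holds in degree $0$. If $H^j(\omega^\kappa;M)=0$ for all divisible $M$ and all $1\le j\le n$, then additivity holds at $\kappa$ in all degrees $\le n$.
\end{lem}
\begin{proof}
An element of $\Lim G$ is a family of threads $t_\alpha\in\Lim G_\alpha$ such that, for each $f$, only finitely many $t_\alpha(f(\alpha))$ are nonzero. This holds exactly when only finitely many $t_\alpha$ are nonzero, which proves the first claim.

Given an $\Omega_\kappa$ system, choose divisible groups $M_{\alpha,m}\supseteq G_{\alpha,m}$. The bonding maps embed $G_{\alpha,k}$ in $G'_{\alpha,k}=\bigoplus_{m\le k}M_{\alpha,m}$. This gives an exact sequence $0\to G\to G'\to G''\to0$ of $\Omega_\kappa$ systems. Both sides of \eqref{can} vanish for $G'$ in degrees $1,\dots,n$: the left side because the towers are surjective, and the right side by hypothesis. The maps \eqref{can} commute with the long exact sequences. So for $1\le j\le n$, additivity for $G'$ and $G''$ in degree $j-1$ gives additivity for $G$ in degree $j$. Induct on $j$.
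\end{proof}

\section{Proof of Theorem \ref{A}}

The following lemma replaces the higher-dimensional $\Delta$-systems of \cite{BHL,Ban}. As in those papers, we use different auxiliary functions in different columns. Here they are all finite modifications of a single generic function. In degree one, the lemma is close to Kamo's argument \cite{Ka}.

\begin{lem}\label{generic}
Let $W$ be a transitive model of ZFC containing a family $A=(f_i)_i$ of functions $\kappa\to\omega$, a coefficient family $M$, and a cocycle $\Phi\in C^n(A;M)$, where $n\ge1$. Let $g\colon\kappa\to\omega$ be $\Fn(\kappa,\omega)$-generic over $W$. If $\Phi|I(g)$ is a coboundary in $W[g]$, then $\Phi$ is a coboundary in $W[g]$.
\end{lem}
\begin{proof}
Fix a name $\dot\Psi\in W$ and a condition $r\subseteq g$ forcing that $\dot\Psi\in C^{n-1}(A;M)$ and $d\dot\Psi=\Phi|I(\dot g)$. Work in $W[g]$. We define a primitive $\Lambda$ of $\Phi$ separately at each point $z=(\alpha,m)\in\bigcup_iI(f_i)$.

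Suppose $\alpha\notin\dom r$. Let $g_z$ be $g$ with its value at $\alpha$ changed to $m$. Then $g_z$ is generic over $W$, extends $r$, and satisfies $z\in I(g_z)$. For each $n$-tuple $\tau$ with $z\in I_\tau$, put
\[\Lambda(\tau)(z)=\dot\Psi^{g_z}(\tau)(z).\]
If instead $\alpha\in\dom r$, choose $i_z$ with $z\in I(f_{i_z})$ and put $\Lambda(\tau)(z)=\Phi(i_z,\tau)(z)$. In both cases $(d\Lambda)(\sigma)(z)=\Phi(\sigma)(z)$ whenever $z\in I_\sigma$, by the choice of $r$ and by \eqref{cone} respectively.

It remains to show that each $\Lambda(\tau)$ has finite support. Let $s$ be the support of $\dot\Psi^g(\tau)$. It is finite, so some condition $p$ with $r\subseteq p\subseteq g$ forces $\supp\dot\Psi(\tau)=\check s$. If $z=(\alpha,m)$ and $\alpha\notin\dom p$, then $p\subseteq g_z$, so $\dot\Psi^{g_z}(\tau)$ also has support $s$. Therefore
\[\supp\Lambda(\tau)\subseteq s\cup\bigl(I_\tau\cap(\dom p\times\omega)\bigr),\]
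and this set is finite.
\end{proof}

\begin{prop}\label{cohen}
Let $\Gamma$ be $\Fn(\chi\times\kappa,\omega)$-generic over $V$, with generic functions $g_\xi\in\omega^\kappa$ for $\xi<\chi$. The following holds in $V[\Gamma]$ for every $n\ge1$. Suppose that $E\in V$ is a subset of $\chi$ with $|E|\ge\aleph_{n+1}$, and that $X$ is an indexed family in $\omega^\kappa$ that includes $g_\xi$ for all $\xi\in E$. Then $H^n(X;M)=0$ for every divisible $M$.
\end{prop}
\begin{proof}
For $B\subseteq\chi$ in $V$, let $\Gamma_B$ be the restriction of $\Gamma$ to $B\times\kappa$. We use the following standard consequence of the countable chain condition. If $\lambda$ is infinite, then every subset of size $\le\lambda$ of a ground model set lies in $V[\Gamma_B]$ for some $B\in V$ with $|B|\le\lambda$.

We argue by induction on $n$. Choose $A\subseteq E$ in $V$ with $|A|=\aleph_n$. Identify $A$ with the subfamily $(g_\xi)_{\xi\in A}$ of $X$.

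\smallskip\noindent\emph{Step 1: restriction $H^n(X;M)\to H^n(A;M)$ is injective.}
Fix $f\in\omega^\kappa$ and consider
\[0\to M(I(f))\to C^0(A;M|I(f))\to\dots\to C^n(A;M|I(f)).\]
This is exact in degrees $1,\dots,n-1$ by the induction hypothesis. It is exact at $M(I(f))$ because, by genericity, the sets $I(g_\xi)$ for $\xi\in A$ cover $\Omega$.

A $0$-cocycle glues to a function on $I(f)$ whose support has finite intersection with $I(g_\xi)$ for each $\xi\in A$. Suppose that this support contains a countably infinite set $Z$. Take a countable $B\in V$ with $Z\in V[\Gamma_B]$, and take $\xi\in A\setminus B$. Since $Z\subseteq I(f)$, it meets infinitely many columns. As $g_\xi$ is generic over $V[\Gamma_B]$, the set $Z\cap I(g_\xi)$ is infinite, a contradiction. So the sequence is exact in degree $0$ as well, and Lemma \ref{compare} applies.

\smallskip\noindent\emph{Step 2: if $\Phi\in C^n(X;M)$ is a cocycle, then $\Phi\res A$ is a coboundary.}
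Choose divisible subgroups $M'_z\le M_z$ that contain all the values of $\Phi\res A$. Since supports are finite, we can arrange that each $M'_z$ has size $\le\aleph_n$ and that at most $\aleph_n$ of them are nonzero. Identify each $M'_z$ with a group whose underlying set is contained in $\omega_n$ and whose neutral element is $0$. Then $M'$ and $\Phi\res A$ are coded by a subset of size $\le\aleph_n$ of a ground model set. So they lie in $V[\Gamma_B]$ for some $B\in V$ with $A\subseteq B$ and $|B|=\aleph_n$.

Pick $\delta\in E\setminus B$ and let $W=V[\Gamma_{\chi\setminus\{\delta\}}]$, so that $V[\Gamma]=W[g_\delta]$. Since $g_\delta$ occurs in $X$, Lemma \ref{conelem} shows that $\Phi|I(g_\delta)$ is a coboundary with coefficients in $M$. By divisibility, there are retractions $M_z\to M'_z$. Restricting a primitive to $A$ and applying them shows that $(\Phi\res A)|I(g_\delta)$ is a coboundary with coefficients in $M'$. By Lemma \ref{generic}, $\Phi\res A$ is a coboundary with coefficients in $M'$, hence in $M$.

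The two steps give $H^n(X;M)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For $\kappa\le\chi$, the forcing $\Add(\omega,\chi)$ is equivalent to $\Fn(\chi\times\kappa,\omega)$. Apply Proposition \ref{cohen} in degrees $1,\dots,n$ with $E=\chi$ and $X=\omega^\kappa$. Then apply Lemma \ref{reduce}.
\end{proof}

\section{Proof of Theorem \ref{B}}

Fix a strongly compact cardinal $\theta$ and cardinals $\chi,\kappa\ge\theta$. Smaller $\kappa$ are covered by Theorem \ref{A}. Let $\Gamma$ be generic for $\mathbb P=\Fn(\chi,2)$, and let
\[D=\{x\in V:\omega\subseteq x\subseteq\kappa,\ |x|<\theta\}.\]
Proposition \ref{cohen} gives vanishing on $x\times\omega$ for each $x\in D$. We show that there is no obstruction to patching these together.

The main tool is Dow's lemma on endowments, which Dow, Tall and Weiss \cite{DTW} applied to the normal Moore space conjecture in such Cohen extensions. We include a proof.

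\begin{lem}[Dow]\label{dow}
Let $J$ be a set and $1\le N<\omega$. One can assign to each dense set $O\subseteq\Fn(J,2)$ a finite set $L(O)\subseteq O$ so that, for any dense $O_1,\dots,O_N$, there are $q_i\in L(O_i)$ with a common extension.
\end{lem}
\begin{proof}
First, for each $k$ there is a finite $L(O,k)\subseteq O$ such that every condition of size $\le k$ is compatible with a member of $L(O,k)$. To see this, let $F_0=\varnothing$. Given a finite $F_i\subseteq J$, choose for each $r\in2^{F_i}$ an extension $q_{i,r}\in O$, and let $F_{i+1}$ be the union of their domains. Put $L(O,k)=\{q_{i,r}:i\le k,\ r\in 2^{F_i}\}$. If $|p|\le k$, then $\dom p$ misses $F_{i+1}\setminus F_i$ for some $i\le k$. So $p$ is compatible with $q_{i,r}$ for any $r\in 2^{F_i}$ extending $p\res F_i$.

Now let $k_0(O)=0$. For $1\le i\le N$, let $L_i(O)=L(O,Nk_{i-1}(O))$, and let $k_i(O)\ge k_{i-1}(O)$ bound the sizes of its members. Put $L(O)=\bigcup_{i=1}^NL_i(O)$.

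Given $O_1,\dots,O_N$, reorder them greedily so that $k_l(O_l)\le k_l(O_i)$ whenever $l\le i$. Suppose that compatible $q_l\in L_l(O_l)$ have been chosen for $l<i$. Then $|q_l|\le k_l(O_l)\le k_{i-1}(O_i)$ for each such $l$. Their union has size at most $Nk_{i-1}(O_i)$, so it is compatible with some $q_i\in L_i(O_i)$.
\end{proof}

\begin{lem}\label{select}
In $V[\Gamma]$, let $1\le N<\omega$. One can assign to each function $c$ on $D$ with fewer than $\theta$ values a finite set $F(c)$ of its values, with the following property. For any such $c_1,\dots,c_N$ and any $x\in D$, there is $y\in D$ with $y\supseteq x$ and $c_i(y)\in F(c_i)$ for all $i$.
\end{lem}
\begin{proof}
We may assume that each $c$ maps into a nonzero ordinal $\lambda_c<\theta$. Choose a name $\dot c\in V$ for $c$ that is forced to be a function $D\to\lambda_c$.

Let $j\colon V\to V^*$ be the transitive ultrapower of $V$ by a fine $\theta$-complete ultrafilter on $D$. Let $x^*\in j(D)$ be represented by the identity function. Then $j$ fixes all ordinals below $\theta$, and $j(x)\subseteq x^*$ for every $x\in D$. Every condition in $j(\mathbb P)=\Fn(j(\chi),2)$ has the form $j(p)\cup q$, where $p\in\mathbb P$ and $q\in\mathbb Q=\Fn(j(\chi)\setminus j[\chi],2)$.

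Let $O_c$ be the set of $q\in\mathbb Q$ such that, for some $p\in\Gamma$, the condition $j(p)\cup q$ decides $j(\dot c)(x^*)$ over $V^*$. The decided value $v_c(q)<\lambda_c$ does not depend on $p$. The deciding conditions form a dense subset of $j(\mathbb P)$ that lies in $V$, so $O_c$ is dense by the genericity of $\Gamma$. Apply Lemma \ref{dow} in $V[\Gamma]$, and put
\[F(c)=\{v_c(q):q\in L(O_c)\}\cap\operatorname{ran}c.\]

Given $c_1,\dots,c_N$ and $x$, choose $q_i\in L(O_{c_i})$ with a common extension $q$, and put $v_i=v_{c_i}(q_i)$. Suppose that no $y\supseteq x$ in $D$ satisfies $c_i(y)=v_i$ for all $i$. Take $p\in\Gamma$ that forces this and that witnesses $q_i\in O_{c_i}$ for all $i$. By elementarity, $j(p)$ forces that no $y\supseteq j(x)$ in $j(D)$ satisfies $j(\dot c_i)(y)=v_i$ for all $i$. But $j(p)\cup q$ forces that $x^*$ is such a $y$, a contradiction.
\end{proof}

Regard $D$ as a family of subsets of $\kappa$. The next proof uses a subdivision argument of the kind found in \cite{BL,BBMT}.

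\begin{prop}\label{patch}
In $V[\Gamma]$, for every family $K=(K_\alpha)_{\alpha<\kappa}$ of abelian groups, the sequence
\[0\to K(\kappa)\to C^0(D;K)\to C^1(D;K)\to\cdots\]
is exact.
\end{prop}
\begin{proof}
A $0$-cocycle is the same thing as a function on $\kappa$ with finite support on each $x\in D$. By the countable chain condition, every countable subset of $\kappa$ is contained in a member of $D$. So such a function has finite support.

Now let $\Phi$ be an $n$-cocycle with $n\ge1$, and let $N=(n+1)!$.

\smallskip\noindent\emph{Step 1: finite sets attached to tuples.}
For each tuple $\tau$ from $D$ of length $1,\dots,n+1$, we define a finite subset $s(\tau)$ of the last entry of $\tau$, by downward recursion on the length. In length $n+1$, let $s(\tau)=\supp\Phi(\tau)$. For shorter $\tau$, the values of the function $c_\tau(y)=s(y,\tau)$ are finite subsets of the last entry of $\tau$, so there are fewer than $\theta$ of them. Let $s(\tau)=\bigcup F(c_\tau)$, with $F$ as in Lemma \ref{select}. Then:
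\begin{itemize}
\item[$(*)$] Given $x\in D$ and at most $N$ tuples $\tau_l$ of lengths between $1$ and $n$, there is $y\supseteq x$ in $D$ with $s(y,\tau_l)\subseteq s(\tau_l)$ for all $l$.
\end{itemize}

\smallskip\noindent\emph{Step 2: subdivision.}
For $k\ge-1$, let $S_k$ be the free abelian group on $D^{k+1}$, with boundary $\partial\sigma=\sum_i(-1)^i\sigma^i$. Extend $y*\sigma=(y,\sigma)$ linearly, so that $\partial(y*c)=c-y*\partial c$.

We construct homomorphisms $b\colon S_k\to S_k$ for $k\le n$ that commute with $\partial$ and are the identity for $k\le0$. For $\sigma=(x_0,\dots,x_k)$, the chain $b\sigma$ will be a signed sum of at most $(k+1)!$ tuples $\rho$, each satisfying
\begin{equation}\label{carrier}
\text{every entry of $\rho$ contains $x_0\cap\dots\cap x_k$},\qquad s(\rho)\subseteq s(x_0)\cup\dots\cup s(x_k).
\end{equation}
Let $1\le k\le n$. By induction, $b\partial\sigma$ is a cycle and is a signed sum of at most $(k+1)!$ tuples satisfying \eqref{carrier}. Apply $(*)$ to these tuples and to $x=\bigcap_ix_i$, obtaining $y$. Then $b\sigma=y*b\partial\sigma$ is as required.

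Define $h\colon S_k\to S_{k+1}$ to be zero for $k\le0$. For $1\le k\le n$, let
\[h\sigma=x_0*(\sigma-b\sigma-h\partial\sigma).\]
By induction, the chain in parentheses is a cycle and $\partial h+h\partial=1-b$. Also, every entry of every tuple in $h\sigma$ contains $\bigcap_ix_i$.

For $\alpha<\kappa$, let $D_\alpha=\{x\in D:\alpha\in x\}$. Extend $\varphi_\alpha(\sigma)=\Phi(\sigma)(\alpha)$ linearly to $n$-chains on $D_\alpha$. It vanishes on boundaries of chains on $D_\alpha$. For an $(n+1)$-tuple $\sigma$ and an $n$-tuple $\tau$ from $D_\alpha$, put
\[\Phi'(\sigma)(\alpha)=\varphi_\alpha(b\sigma),\qquad\Psi(\tau)(\alpha)=\varphi_\alpha(h\tau).\]
The functions $\Phi'(\sigma)$ and $\Psi(\tau)$ have finite support, because $b\sigma$ and $h\tau$ are finite chains that do not depend on $\alpha$. The homotopy identity gives $\Phi-\Phi'=d\Psi$. So $\Phi'$ is a cocycle, and by \eqref{carrier},
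\begin{equation}\label{vertex}
\supp\Phi'(x_0,\dots,x_n)\subseteq s(x_0)\cup\dots\cup s(x_n).
\end{equation}

\smallskip\noindent\emph{Step 3: a primitive for $\Phi'$.}
For each $\alpha$, choose $y_\alpha\in D_\alpha$, with $\alpha\notin s(y_\alpha)$ if this is possible. For $\tau=(x_0,\dots,x_{n-1})$ from $D_\alpha$, put $\Psi'(\tau)(\alpha)=\Phi'(y_\alpha,\tau)(\alpha)$. By \eqref{cone}, $d\Psi'=\Phi'$ pointwise.

Suppose $\alpha\in\bigcap_ix_i$ and $\alpha\notin\bigcup_is(x_i)$. Then $x_0$ shows that the preferred choice of $y_\alpha$ was possible, so $\alpha\notin s(y_\alpha)$. By \eqref{vertex}, $\Psi'(\tau)(\alpha)=0$. Hence $\Psi'(\tau)$ has finite support, and $\Phi=d(\Psi+\Psi')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Work in $V[\Gamma]$, and let $M$ be a divisible family on $\kappa\times\omega$. Consider $E(\X,\Y)$ for $\X=(I(f))_{f\in\omega^\kappa}$ and $\Y=(x\times\omega)_{x\in D}$.

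For each $f$, we have $C^\bullet(\Y;M|I(f))=C^\bullet(D;K)$, where $K_\alpha=\bigoplus_{m\le f(\alpha)}M_{\alpha,m}$. By Proposition \ref{patch}, this complex resolves $M(I(f))$. So $\Tot(\X,\Y)$ has the cohomology of $C^\bullet(\omega^\kappa;M)$.

For each $x\in D$, $C^\bullet(\X;M|(x\times\omega))$ is the complex of the indexed family $(f\res x)_{f\in\omega^\kappa}$, which includes every function $x\to\omega$. Since $x\in V$ and $|x|\le\chi$, the forcing $\mathbb P$ is equivalent to $\Fn(\chi\times x,\omega)$. By Proposition \ref{cohen}, the complex has no cohomology in positive degrees. By the degree $0$ part of Lemma \ref{reduce}, its $H^0$ is $K'(x)$, where $K'_\alpha=\prod_mM_{\alpha,m}$. This identification is compatible with restriction in $x$. As $D$ is closed under finite intersections, $\Tot(\X,\Y)$ also has the cohomology of $C^\bullet(D;K')$.

By Proposition \ref{patch} again, $H^n(\omega^\kappa;M)=0$ for all $n\ge1$. Lemma \ref{reduce} completes the proof.
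\end{proof}

\section{Proof of Theorem \ref{C}}

Assume the hypotheses of Theorem \ref{C}. Let $X=\omega^\mu$. All coefficients are now $\Z$, and we omit them from the notation. We build $2$-cocycles on small parts of $X$, and then combine them into a nontrivial $3$-cocycle using square and diamond. The last step follows a familiar pattern; compare \cite{CL}.

\subsection{A filtration}
Let $\acc(C)$ denote the set of limit points of $C$ below $\sup C$. Since $\mu$ is singular, $\square_\mu$ provides clubs $C_\xi\subseteq\xi$, for limit $\xi<\mu^+$, such that $\otp C_\xi<\mu$ and $C_\eta=C_\xi\cap\eta$ for all $\eta\in\acc(C_\xi)$.

We may assume that some stationary set $S\subseteq\mu^+$ of ordinals of cofinality $\omega_1$ is disjoint from every $\acc(C_\xi)$. Indeed, take $S$ on which $\otp C_\delta$ has a constant value $\rho$, and delete the first $\rho+1$ elements from every $C_\xi$ of order type greater than $\rho$.

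Shelah \cite{Sh} proved that if $\mu$ is uncountable and $2^\mu=\mu^+$, then $\diamondsuit(T)$ holds for every stationary $T\subseteq\{\delta<\mu^+:\operatorname{cf}\delta\ne\operatorname{cf}\mu\}$. So $\diamondsuit(S)$ holds.

Fix increasing infinite cardinals $\mu_n$ with supremum $\mu$. Partition $\mu$ into sets $P_n$ with $|P_n|=(2^{\mu_n})^+$. Call $P_n\times\omega$ the $n$th \emph{block}. We construct a continuous increasing chain $(X_\xi)_{\xi<\mu^+}$ of sets of size $\mu$. Using $|X|=\mu^+$, we add one function at each successor step to ensure that the union is $X$.

Let $X_0$ consist of all functions that vanish outside a single $P_n$, together with all functions that are constant on each $P_n$. It has size $\mu$ because $\mu$ is a strong limit.

Suppose $\xi$ is a limit ordinal and $X_\xi$ is defined. Write $X_\xi$ as an increasing union $\bigcup_nE^\xi_n$ with $|E^\xi_n|\le\mu_n$. For each $n$ with $|C_\xi|\le\mu_n$, choose distinct ordinals $\beta^\xi_{n,k}\in P_n$, for $k<\omega$, such that:
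\begin{itemize}
\item every $f\in\bigcup\{E^\eta_n:\eta\in\acc(C_\xi)\cup\{\xi\}\}$ is constant on $\{\beta^\xi_{n,k}:k<\omega\}$;
\item no $\beta^\xi_{n,k}$ equals any $\beta^\eta_{n,l}$ with $\eta\in\acc(C_\xi)$.
\end{itemize}
This is possible because at most $\mu_n$ functions are involved, so their values divide $P_n$ into at most $2^{\mu_n}$ classes, and at most $\mu_n$ ordinals are excluded. Put
\[Y^\xi_n=\{(\beta^\xi_{n,k},k):k<\omega\}.\]
Include in $X_{\xi+1}$ a function $g_\xi$ with $Y^\xi_n\subseteq I(g_\xi)$ for all these $n$. This completes the construction.

\subsection{Local obstructions}

\begin{lem}\label{local}
For each $\delta\in S$, there are a set $Y_\delta\subseteq\mu\times\omega$ and a $2$-cocycle $\Theta_\delta\in C^2(X_\delta)$ such that:
\begin{enumerate}
\item $Y_\delta\subseteq I(g)$ for some $g\in X$, and $\Theta_\delta=\Theta_\delta|Y_\delta$;
\item $\Theta_\delta\res X_\eta$ is a coboundary for every $\eta<\delta$;
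\item $\Theta_\delta$ is not a coboundary.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $n_0$ with $|C_\delta|\le\mu_{n_0}$, and an increasing sequence $(\eta_i)_{i<\omega_1}$ in $\acc(C_\delta)$ that is cofinal in $\delta$. Note that $\eta_j\in\acc(C_{\eta_i})$ for $j<i$. For $n\ge n_0$, write $Y_{i,n}=Y^{\eta_i}_n$. These sets are pairwise disjoint, and their union $Y=Y_\delta$ meets each column at most once. So $Y\subseteq I(g)$ for some $g$. By construction, for each $f\in X_{\eta_j}$,
\begin{equation}\label{small}
\text{for all sufficiently large $n$, every set $I(f)\cap Y_{i,n}$ with $i\ge j$ is finite.}
\end{equation}

In this proof we also use \emph{generalized cochains} on $X_\delta$. The value of such a cochain at $\sigma$ is an arbitrary function $I_\sigma\cap Y\to\Z$. Call a function \emph{thin} if its support is finite in every block, and \emph{short} if its support meets only finitely many blocks. Call a generalized cochain thin or short if all its values are. Both properties are preserved by $d$. A generalized cochain with both properties is an ordinary cochain.

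Fix injections $e_j\colon j\to\omega$, for $j<\omega_1$, such that $e_j$ and $e_{j'}\res j$ differ at only finitely many points whenever $j<j'$. These come from the usual construction of an Aronszajn tree. Let $s_j\colon Y\to\Z$ be the characteristic function of the countable set
\[\bigcup\{Y_{i,n}:i<j,\ n\ge\max(n_0,e_j(i))\}.\]
Let $j\le j'$. For all large $n$, the restriction of $s_{j'}-s_j$ to the $n$th block is the characteristic function of a finite union of sets $Y_{i,n}$ with $j\le i<j'$. So by \eqref{small},
\begin{equation}\label{sum}
\text{if $f\in X_{\eta_j}$, then $(s_{j'}-s_j)|I(f)$ is a thin function plus a short function.}
\end{equation}

For $f\in X_\delta$, let $j(f)$ be least with $f\in X_{\eta_{j(f)}}$. Define a generalized $0$-cochain by $u(f)=s_{j(f)}|I(f)$. By \eqref{sum}, we can write $du=v+w$ with $v$ thin and $w$ short. Put
\[\Theta_\delta=dv=-dw.\]
This is both thin and short, so it is an ordinary cocycle, and (1) holds.

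For (2), fix $j<\omega_1$ and restrict everything to $X_{\eta_j}$. By \eqref{sum}, the cochain $f\mapsto u(f)-s_j|I(f)$ equals $u'+u''$ with $u'$ thin and $u''$ short. Then $v+w=du'+du''$. So $v-du'=du''-w$ is an ordinary cochain, and its coboundary is $\Theta_\delta\res X_{\eta_j}$.

For (3), suppose $\Theta_\delta=dt$ with $t\in C^1(X_\delta)$. We may assume $t=t|Y$. Then $v-t$ is a thin $1$-cocycle. For each $n$, choose $a_n\in X_0$ with $Y\cap(P_n\times\omega)\subseteq I(a_n)$. Define $p(f)$ to agree with $(v-t)(a_n,f)$ on the $n$th block. Then $p$ is thin, and $dp=v-t$ by \eqref{cone}. Put $q=u-p$. Every $q(f)$ has countable support, and $dq=w+t$ is short.

For $i<\omega_1$, let $f_i=g_{\eta_i}\in X_\delta$. The set $I(f_i)$ contains $Y_{i,n}$ for every $n\ge n_0$, so $j(f_i)>i$ by \eqref{small}. Hence $u(f_i)$ is identically $1$ on $Y_{i,n}$ for all large $n$. Since $p(f_i)$ is thin, there is $h_i\in\omega^\omega$ such that, for all large $n$, the function $q(f_i)$ takes the value $1$ at
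\[z_{i,n}=\bigl(\beta^{\eta_i}_{n,h_i(n)},\,h_i(n)\bigr)\in Y_{i,n}.\]
As $\mathfrak d>\aleph_1$, there is $h\in\omega^\omega$ such that, for each $i$, we have $h(n)>h_i(n)$ for infinitely many $n$. Let $f\in X_0$ take the value $h(n)$ on $P_n$.

For each $i$, we then have $z_{i,n}\in I(f)\cap I(f_i)$ for infinitely many $n$. Since $(dq)(f,f_i)$ is short, $q(f)(z_{i,n})=1$ for some $n$. The sets $Y_{i,n}$ are pairwise disjoint, so $q(f)$ has uncountable support. This is a contradiction.
\end{proof}

\subsection{A nontrivial $3$-cocycle}
There are only $\mu$ finitely supported functions $\mu\times\omega\to\Z$. So $\diamondsuit(S)$ and the usual coding give cochains $\Lambda_\delta\in C^2(X_\delta)$, for $\delta\in S$, such that every $\Lambda\in C^2(X)$ satisfies $\Lambda\res X_\delta=\Lambda_\delta$ for some $\delta\in S$.

We construct $\Psi_\xi\in C^2(X_\xi)$, for $\xi<\mu^+$, so that for all $\eta<\xi$:
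\begin{enumerate}
\item[(a)] $(d\Psi_\xi)\res X_\eta=d\Psi_\eta$;
\item[(b)] if $\eta\notin S$, then $\Psi_\xi\res X_\eta-\Psi_\eta$ is a coboundary;
\item[(c)] if $\xi$ is a limit and $\eta\in\acc(C_\xi)$, then $\Psi_\xi\res X_\eta=\Psi_\eta$.
\end{enumerate}

Let $\Psi_0=0$. If $\xi\notin S$, let $\Psi_{\xi+1}$ be any extension of $\Psi_\xi$. If $\delta\in S$, use Lemma \ref{local}(1) and (3) to choose $\varepsilon_\delta\in\{0,1\}$ such that
\begin{equation}\label{kill}
(\Lambda_\delta-\Psi_\delta-\varepsilon_\delta\Theta_\delta)|Y_\delta\quad\text{is not a coboundary.}
\end{equation}
Let $\Psi_{\delta+1}$ be any extension of $\Psi_\delta+\varepsilon_\delta\Theta_\delta$. Condition (a) persists because $\Theta_\delta$ is a cocycle, and (b) persists by Lemma \ref{local}(2).

Let $\xi$ be a limit. If $\acc(C_\xi)$ is unbounded in $\xi$, let $\Psi_\xi$ be the union of the $\Psi_\eta$ for $\eta\in\acc(C_\xi)$. These cochains extend one another by (c) and the coherence of the square sequence, and (a)--(c) follow.

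Otherwise $\xi$ has cofinality $\omega$. Let $\gamma_0=\max(\acc(C_\xi)\cup\{0\})$, and choose successor ordinals $\gamma_1<\gamma_2<\cdots$ above $\gamma_0$ with supremum $\xi$. No $\gamma_k$ lies in $S$. We choose cochains $\Psi'_k\in C^2(X_{\gamma_k})$ that extend one another, with each $\Psi'_k-\Psi_{\gamma_k}$ a coboundary. Start with $\Psi'_0=\Psi_{\gamma_0}$. Given $\Psi'_k$, condition (b) yields $t$ with $\Psi'_k-\Psi_{\gamma_{k+1}}\res X_{\gamma_k}=dt$. Extend $t$ to $t'\in C^1(X_{\gamma_{k+1}})$, and put $\Psi'_{k+1}=\Psi_{\gamma_{k+1}}+dt'$. Then $\Psi_\xi=\bigcup_k\Psi'_k$ satisfies (a) and (b). It satisfies (c) because it extends $\Psi_{\gamma_0}$.

By (a), $\Phi=\bigcup_\xi d\Psi_\xi$ is a $3$-cocycle on $X$. Suppose that $\Phi=d\Lambda$. Choose $\delta\in S$ with $\Lambda\res X_\delta=\Lambda_\delta$. Choose $\xi>\delta+1$ such that $Y_\delta\subseteq I(g)$ for some $g\in X_\xi$. The cochain $\Lambda\res X_\xi-\Psi_\xi$ is a cocycle, so $(\Lambda\res X_\xi-\Psi_\xi)|Y_\delta$ is a coboundary by Lemma \ref{conelem}. By (b) with $\eta=\delta+1$, its restriction to $X_\delta$ differs by a coboundary from the cochain in \eqref{kill}. This contradicts \eqref{kill}.

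Hence $\Lim^3\A_\mu=H^3(X;\Z)\ne0$. \qed

\end{document}
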